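# Abelian and nilpotent covers of hyperbolic 3-manifolds need not increase the first Betti number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cochran and Masters constructed closed hyperbolic 3-manifolds with $b_1=2$ and $b_1=3$ whose first Betti number cannot be increased by abelian covers. They asked whether some finite abelian cover must increase $b_1$ once $b_1$ is large enough. We show that the answer is no. Counterexamples exist for every value of $b_1$, with any realizable linking form and triple cup products, and also among surface bundles. For every value of $b_1$ we can control, in addition, all nilpotent covers of bounded class and all abelian covers of covers of bounded degree.

## 1. Introduction

Unless stated otherwise, 3-manifolds are closed, connected and oriented, and covers are finite and connected. An *abelian cover* is a regular cover with abelian deck group.

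### Previous results

The main theorem of Cochran and Masters [CM, Theorem 1.1] gives hyperbolic 3-manifolds with $b_1=2$ and with $b_1=3$ for which no sequence of abelian covers increases $b_1$. They left the following question open.

> **Question A of [CM].** Is there an integer $m$ such that every closed atoroidal 3-manifold $M$ with $b_1(M)\ge m$ has an abelian cover with larger first Betti number?

Their theorem shows that such an $m$ must be at least 4. To my knowledge this bound has not been improved. Agol [Ag] proved that every closed hyperbolic 3-manifold has covers with arbitrarily large $b_1$, but his theorem does not control the deck groups. Cooper and Long [CL] showed that every finite group acts freely on a rational homology sphere. Infinite towers of hyperbolic rational homology spheres appear in [CD, BE]. These last results concern only $b_1=0$.

The range $b_1\ge4$ is known to behave differently from $b_1\le3$. The examples of [CM] are modelled on nilmanifolds, which have $b_1\le 3$. When $b_1\ge4$, the Alexander polynomial is never trivial (Alcaraz [Al]), and for every prime $p$ some abelian cover increases the mod $p$ Betti number (Shalen and Wagreich [SW]). So the mod $p$ version of Question A has a positive answer, with $m=4$.

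### New results

Call a cover of $M$ **$d$-abelian** if it is an abelian cover of a cover of $M$ of degree at most $d$. The intermediate cover need not be regular. A **$d$-tower** is a finite sequence of covers, of any length, in which each step is abelian or has degree at most $d$.

**Theorem 1.** *Let $n\ge0$ and $c,d\ge1$. There are infinitely many closed hyperbolic 3-manifolds $M$ with $H_1(M;\mathbb Z)\cong\mathbb Z^n$ such that $b_1(M')=n$ for all of the following covers $M'\to M$:*

1. *every regular cover whose deck group is nilpotent of class at most $c$;*
2. *every $d$-abelian cover;*
3. *if $n\le3$, every composite of a $d$-tower.*

The case $c=d=1$ already answers Question A in the negative. Part 3 contains the theorem of [CM], and also allows non-solvable steps of bounded degree.

Next we show that no further hypothesis on homology or cup products can repair Question A. Write $\gamma_1\Lambda=\Lambda$ and $\gamma_{j+1}\Lambda=[\Lambda,\gamma_j\Lambda]$. Say that $M$ and $N$ have the same **$c$-step nilpotent type** if some isomorphism $\pi_1M/\gamma_{c+1}\cong\pi_1N/\gamma_{c+1}$ matches the images of the two fundamental classes in $H_3$ of these groups. Such manifolds have the same $H_1$, the same torsion linking form and the same triple cup products.

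**Theorem 2.** *Let $N$ be any 3-manifold and let $c,d\ge1$. There are infinitely many hyperbolic 3-manifolds $M$ with the same $c$-step nilpotent type as $N$ such that no $d$-abelian cover of $M$ increases $b_1$.*

For surface bundles we determine exactly which homological monodromies occur.

**Theorem 3.** *Let $g\ge2$ and $\Phi\in \mathrm{Sp}(2g,\mathbb Z)$. The following are equivalent.*

* *No root of unity other than $1$ is an eigenvalue of $\Phi$.*
* *Some pseudo-Anosov map of the closed genus $g$ surface acts as $\Phi$ on homology, and no abelian cover of its mapping torus increases $b_1$.*

*In particular, there are fibered hyperbolic examples for every value $b_1\ge1$.*

One ingredient is a realization theorem for arbitrary finitely presented groups. For finite groups it gives the theorem of Cooper and Long.

**Theorem 4.** *For every finitely presented group $G$ there are a hyperbolic 3-manifold $M$ and an epimorphism $f:\pi_1M\to G$ such that $b_1(f^{-1}H)=b_1(H)$ for every finite-index subgroup $H\le G$.*

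By Agol's theorem, no single $M$ satisfies part 2 of Theorem 1 for all $d$. For $n\geq4$, I do not decide whether part 3 holds or whether the bound $c$ can be removed.

### Method

Killing the homology of one fixed cover by Dehn surgery is the idea of [CL]. The difficulty here is to treat infinitely many covers with a single surgery, and we do this in two ways.

In §4 we build a link whose linking form vanishes in every relevant cover. The surgery equations then force a sum of squares to vanish. Prescribing equivariant linking numbers by choosing crossings is a classical device, used by Levine [Le] to realize Alexander polynomials.

In §5 we use Mann's theorem on vanishing sums of roots of unity to reduce all abelian covers to one cover, uniformly in the surgery coefficient. The use of torsion points on subvarieties of tori to study Betti numbers of abelian covers goes back at least to Sarnak and Adams [SA].

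The passage to hyperbolic manifolds in §3 follows Boileau and Wang [BW], as in [CM], where its first version is credited to Kawauchi.

## 2. Preliminaries

### 2.1. Groups

Let $\Lambda$ be a finitely generated group. By transfer, $b_1$ does not decrease on passing to a finite-index subgroup. We also use the following facts.

**(G1)** *If $\Lambda$ has a finite normal subgroup with nilpotent quotient, then $b_1(H)=b_1(\Lambda)$ for every finite-index $H\le\Lambda$.*

Indeed, we may assume that $\Lambda$ is nilpotent and $H$ is normal. Then $\Lambda$ acts on $H_1(H;\mathbb Q)$ unipotently and through a finite group, hence trivially. The claim follows by transfer.

**(G2)** Groups as in (G1), and finitely generated virtually nilpotent groups, are finitely presented. So the kernel of an epimorphism from $\Lambda$ onto such a group is normally generated by finitely many elements.

**(G3)** Let $K_d(\Lambda)$ be the intersection of all subgroups of index at most $d$. Equivalently, it is the intersection of the kernels of all homomorphisms $\Lambda\to \mathrm{Sym}(d)$. It is normal of finite index. If $R\le K_d(\Lambda)$ is normal in $\Lambda$, then $K_d(\Lambda/R)=K_d(\Lambda)/R$.

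**(G4)** Call $\Lambda$ **stable** if $b_1(H)=b_1(\Lambda)$ for every finite-index subgroup $H\supseteq[\Lambda,\Lambda]$. For any finite-index $H\supseteq[\Lambda,\Lambda]$, Shapiro's lemma gives
$$b_1(H)=\sum_{\chi:\Lambda/H\to\mathbb C^*}\dim H^1(\Lambda;\mathbb C_\chi).\tag{1}$$
Thus $\Lambda$ is stable if and only if $H^1(\Lambda;\mathbb C_\chi)=0$ for every nontrivial character $\chi$ of finite order. Inflation is injective on $H^1$, so quotients of stable groups are stable.

A cocycle $u:\Lambda\to\mathbb C_\chi$ defines an affine action $g\cdot z=\chi(g)z+u(g)$ on $\mathbb C$. The cocycle is a coboundary exactly when this action has a global fixed point. An element with $\chi(g)\neq1$ has exactly one fixed point.

### 2.2. Surgery

Let $L=L_1\cup\dots\cup L_m$ be an oriented framed link in $N$. Let $X$ be its exterior, let $E=\pi_1X$, and let $\mu_i,\lambda_i\in E$ be the meridian and framing longitude of $L_i$. For $k\in\mathbb Z$, let $N_k$ be the result of filling the $i$-th torus along $\mu_i\lambda_i^k$ for every $i$. Thus $N_0=N$. Put
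$$\Gamma=\Gamma_L=E/\langle\!\langle\mu_i,\lambda_i:1\le i\le m\rangle\!\rangle=\pi_1N/\langle\!\langle L_1,\dots,L_m\rangle\!\rangle .$$
There is a natural epimorphism $q_k:\pi_1N_k\to\Gamma$ for every $k$.

A finite-index subgroup $H\le\Gamma$ determines covers $X^H$, $N^H$ and $N_k^H$. The boundary tori of $X$ lift homeomorphically to $X^H$. So $X^H$ is the exterior of the framed preimage $L^H\subset N^H$, the manifold $N_k^H$ is obtained by the same surgery on $L^H$, and $\Gamma_{L^H}=H$.

Index the components of $L^H$ by $\alpha$. For $u\in H^1(X^H)$, with real or complex coefficients, define vectors $x(u)$ and $y(u)$ by
$$x_\alpha=u(\mu_\alpha),\qquad y_\alpha=u(\lambda_\alpha).$$
Then
$$H^1(N_k^H)=\{u: x(u)+k\,y(u)=0\},\qquad H^1(H)=\{u:x(u)=y(u)=0\}.\tag{2}$$
We say that $k$ is **good for $H$** if these two spaces coincide, that is, if $b_1(N_k^H)=b_1(H)$.

Call $L$ **algebraically split** if every $\lambda_i$ is zero in $H_1(X;\mathbb Z)$. For a normal subgroup $P\le\pi_1N$, call $L$ a **$P$-boundary link** if its components bound disjoint connected Seifert surfaces whose fundamental groups map into $P$, and $L$ is framed by these surfaces. Such a link is algebraically split.

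**Lemma 2.1.** *Any elements $w_1,\dots,w_m\in[P,P]$ are represented, up to conjugacy, by the components of a $P$-boundary link.*

*Proof.* Write $w_i=\prod_j[a_{ij},b_{ij}]$ with $a_{ij},b_{ij}\in P$. Take $m$ small disjoint discs. To the $i$-th disc attach thin bands in the standard interleaved pattern, following loops that represent the $a_{ij}$ and $b_{ij}$. By general position, all bands can be made embedded and disjoint. Adding half twists where necessary makes the surfaces orientable. Their boundaries form the required link. ∎

**Lemma 2.2.**

**(a)** *Suppose that $L$ is algebraically split and its components lie in $\gamma_{c+1}\pi_1N$, where $c\geq1$. Then $q_k$ induces an isomorphism modulo $\gamma_{c+1}$ for every $k$. Moreover, $N_k$ and $N$ have the same $c$-step nilpotent type.*

**(b)** *If the components of $L$ lie in $K_d(\pi_1N)$ and $d!$ divides $k$, then $K_d(\pi_1N_k)=q_k^{-1}K_d(\Gamma)$.*

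**(c)** *Suppose that $L$ is a $P$-boundary link and the finite-index subgroup $H\le\Gamma$ contains the image of $P$. Then $H_1(N_k^H;\mathbb Z)\to H_1(H;\mathbb Z)$ is an isomorphism for every $k$.*

*Proof.* (a) Let $J\le E$ be the normal closure of the meridians. Intersecting with 2-chains bounded by the $\lambda_i$ shows that the $\mu_i$ are linearly independent in $H_1(X;\mathbb Z)$. They generate the abelian group $J/[E,J]$, which therefore injects into $H_1(X;\mathbb Z)$. Thus $J\cap[E,E]=[E,J]$.

By hypothesis, $\lambda_i$ lies in both $(\gamma_{c+1}E)J$ and $[E,E]$. It follows that
$$\lambda_i\in(\gamma_{c+1}E)\,[E,J].$$
Let $\bar J$ be the image of $J$ in $\bar E=\pi_1N_k/\gamma_{c+1}$. In $\bar E$ we have $\lambda_i\in[\bar E,\bar J]$ and $\mu_i=\lambda_i^{-k}$, so $\bar J=[\bar E,\bar J]$. Since $\bar E$ is nilpotent, $\bar J=1$. Hence all $\mu_i$ and $\lambda_i$ die in $\bar E$, which proves the first assertion.

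Put $Q=\Gamma/\gamma_{c+1}\Gamma$. The classifying map $X\to K(Q,1)$ can be chosen to send $\partial X$ to the base point. Extend it by the constant map over the filling solid tori. The image of $[N_k]$ in $H_3(Q)$ is then the image of $[X,\partial X]$, which does not depend on $k$.

(b) A homomorphism $\pi_1N_k\to\mathrm{Sym}(d)$ kills every $\lambda_i^k$, hence every $\mu_i$. Viewed as a homomorphism on $E$, it therefore factors through $\pi_1N$. By hypothesis it then kills every $\lambda_i$. So it factors through $q_k$.

(c) The Seifert surfaces lift homeomorphically to $N^H$, so $L^H$ is algebraically split and its components are null-homologous. Apply (a) to $L^H$ with $c=1$. ∎

## 3. Making the examples hyperbolic

**Lemma 3.1.** *Given $N$ and $d$, there are infinitely many hyperbolic 3-manifolds $M$, each with an epimorphism $f:\pi_1M\to\pi_1N$, such that:*

* *$H_1(f^{-1}H;\mathbb Z)\cong H_1(H;\mathbb Z)$ for every finite-index $H\le\pi_1N$;*
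* *every $d$-tower over $M$ is the pull-back under $f$ of a $d$-tower over $N$;*
* *$M$ and $N$ have the same $c$-step nilpotent type for every $c$.*

*Proof.* We need a knot in $N$ with hyperbolic complement that bounds a Seifert surface $S$ with $\pi_1S\to\pi_1N$ trivial. Such knots are due to Boileau and Wang [BW, §4]. We recall how to obtain one.

Myers [My, Theorem 1.1] proved the following. Let a nonempty compact proper 1-manifold in a compact connected orientable 3-manifold meet every boundary sphere in at least two points. Then it is homotopic rel boundary to one whose exterior is *excellent*: Haken, boundary-irreducible, atoroidal and anannular.

Apply this to two trivial arcs in the complement of an open ball in $N$. The ball and a neighbourhood of the new arcs form a genus two handlebody $U\subset N$ with excellent exterior, and $\pi_1U\to\pi_1N$ is trivial. Apply it again to obtain a null-homotopic knot in $U$ whose exterior in $U$ is excellent. This knot bounds a Seifert surface $S\subset U$. Its exterior in $N$ is a union of two excellent manifolds along a closed genus two surface. That union is excellent [My, §2], so it is hyperbolic by Thurston's theorem for Haken manifolds.

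Frame the knot by $S$, and let $M=N_k$ with $k$ a large multiple of $d!$. By Thurston's Dehn surgery theorem these manifolds are hyperbolic. Their volumes are smaller than, and converge to, the volume of the knot complement, so infinitely many are distinct. Here $\Gamma=\pi_1N$, and we put $f=q_k$. Lemma 2.2(a) gives the third assertion.

The kernel $P$ of $f$ is generated by the conjugates of $\mu=\lambda^{-k}$. The surface $S$ shows that $\lambda\in[P,P]$. Hence $P$ is perfect, which gives the first assertion. Also, $P$ is generated by $k$-th powers of its own elements. So $P$ has no nontrivial homomorphism to an abelian group or to $\mathrm{Sym}(d)$. By induction along a $d$-tower, $P$ lies in the fundamental group of every stage. This gives the second assertion. ∎

Regular covers with nilpotent deck group, and $d$-abelian covers, are composites of $d$-towers. Each such cover of $M$ is therefore pulled back from a cover of $N$ of the same kind, with the same $b_1$. Consequently, **to prove Theorems 1, 2 and 4 it suffices to construct one example, which need not be hyperbolic.**

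## 4. A link whose linking form vanishes in all covers

Let $F$ be free of rank $n$, and let $B=\#_n(S^1\times S^2)$, so that $\pi_1B=F$.

**Proposition 4.1.** *For any $r_1,\dots,r_m\in F$ there is a framed link $L\subset B$, with $L_i$ representing $r_i^2$, such that every $k\ne0$ is good for every finite-index subgroup of $\Gamma_L$ containing all conjugates of the $r_i$. If all $r_i$ lie in $[F,F]$, then $L$ is algebraically split.*

*Proof.* **The link.** Let $\Omega$ be a disc with $n$ holes. View $B$ as the double of $V=\Omega\times[0,1]$. Represent the $r_i$ by oriented immersed closed curves $c_i\subset\Omega$ in general position.

Replace each $c_i$ by a curve that runs twice along it. To do so, take two nearby parallel strands and interchange them at one place away from the double points. Next to this new crossing, add one small kink. Each double point of $\bigcup c_i$ has now become a *block* of four crossings.

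The sign of each crossing can be prescribed by choosing which strand passes over. Choose signs as follows:

* each block has two positive and two negative crossings;
* on each component, the interchange crossing is positive and the kink is negative.

This diagram defines a link $L\subset V\subset B$. Give it the blackboard framing.

**Crossings in covers.** Let $H$ be a subgroup as in the statement. Then $B^H$ is the double of $V^H=\Omega^H\times[0,1]$, where $\Omega^H$ is the corresponding cover of $\Omega$. Every lift of $c_i$ closes up after one circuit. Each component of $L^H$ runs twice along one such lift.

In a lifted block, two parallel strands therefore belong to the same component. So all four crossings of the block involve the same pair of components, which may be equal. The lifted interchange crossings and kinks are self-crossings, and they cancel in pairs. Hence the signed number of crossings between any two components of $L^H$ is zero, and so is the writhe of each component.

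Write $\operatorname{cr}$ for the signed count of all crossings between two curves, extended bilinearly to real cycles. Since the longitudes are blackboard parallels,
$$\operatorname{cr}(L_\alpha,\lambda_\beta)=0\qquad\text{for all }\alpha,\beta.\tag{3}$$

Suppose that $z,z'$ are disjoint real 1-cycles in general position in the interior of $V^H$, both null-homologous in $V^H$. Then their linking number in $B^H$ is
$$\operatorname{lk}(z,z')=\tfrac12\operatorname{cr}(z,z').\tag{4}$$
To see this, span $z$ by the vertical curtain below it together with a 2-chain in $\Omega^H\times0$. This computes $\operatorname{lk}(z,z')$ as the signed count of crossings where $z$ is above $z'$. The curtain above $z$ computes the same number as the signed count of the remaining crossings.

If all $r_i$ lie in $[F,F]$, then (3) and (4) with $H=\Gamma_L$ give $\operatorname{lk}(L_j,\lambda_i)=0$ for all $i,j$. In this case $\lambda_i=\sum_j\operatorname{lk}(L_j,\lambda_i)\mu_j$ in $H_1(X;\mathbb Z)$. So $L$ is algebraically split.

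**A sum of squares.** Return to general $r_i$ and $H$. Let $u\in H^1(X^H;\mathbb R)$, with boundary values $x$ and $y$. By Lefschetz duality and excision, $H^1(X^H;\mathbb R)\cong H_2(B^H,L^H;\mathbb R)$. So $u$ is given by intersection with a real 2-chain $C$ whose boundary is
$$z=\sum_\alpha x_\alpha L_\alpha .$$
The double $B^H$ retracts onto $V^H$, so $z$ is null-homologous in $V^H$. The same is then true of its push-off $z'=\sum_\alpha x_\alpha\lambda_\alpha$. By (3) and (4),
$$\sum_\alpha x_\alpha y_\alpha=u(z')=C\cdot z'=\operatorname{lk}(z,z')=0 .$$
If $x+ky=0$, it follows that
$$\sum_\alpha x_\alpha^2=-k\sum_\alpha x_\alpha y_\alpha=0.$$
Thus $x=0$, and then $y=0$ because $k\neq0$. By (2), $k$ is good for $H$. ∎

**Proof of Theorem 4.** Write $G=F/\langle\!\langle r_1,\dots,r_m\rangle\!\rangle$. Take $L$ from Proposition 4.1 and any $k\ne0$. Let $f$ be the composite
$$\pi_1B_k\longrightarrow\Gamma_L=F/\langle\!\langle r_1^2,\dots,r_m^2\rangle\!\rangle\longrightarrow G .$$
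Let $H\le G$ have finite index, and let $\hat H$ be its preimage in $\Gamma_L$. The proposition gives $b_1(f^{-1}H)=b_1(\hat H)$. The kernel of $\hat H\to H$ is generated by conjugates of the $r_i$, which have order at most 2. So $b_1(\hat H)=b_1(H)$. Lemma 3.1 completes the proof. ∎

## 5. One surgery for all abelian covers

In this section $L$ is an arbitrary framed link in an arbitrary 3-manifold $N$.

**Lemma 5.1.** *For a fixed finite-index subgroup $H\le\Gamma$, all but finitely many $k$ are good for $H$.*

*Proof.* Let $u\in H^1(X^H;\mathbb C)$. The class $u\cup\bar u$ vanishes on the null-homologous cycle $\partial X^H$, so
$$\sum_\alpha(x_\alpha\bar y_\alpha-y_\alpha\bar x_\alpha)=0 .$$
If $x+\sqrt{-1}\,y=0$, this gives $\sum|y_\alpha|^2=0$, and hence $x=y=0$.

Consider the linear maps $u\mapsto x(u)+\kappa\,y(u)$, for $\kappa\in\mathbb C$, on the quotient $H^1(X^H;\mathbb C)/H^1(H;\mathbb C)$. We have shown that the map is injective for $\kappa=\sqrt{-1}$. So some maximal minor is a nonzero polynomial in $\kappa$, and the map is injective for all but finitely many $\kappa$. ∎

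We use the following theorem of Mann [Ma]. Suppose that $\sum_{j=1}^r a_j\zeta_j=0$, where the $a_j$ are nonzero rationals and the $\zeta_j$ are roots of unity, and that no proper nonempty subsum vanishes. Then the order of every ratio $\zeta_i/\zeta_j$ divides the product of the primes at most $r$.

**Lemma 5.2.** *Let $W$ be a finite subset of an abelian group $A$. As $\chi$ ranges over the finite-order characters of $A$, only finitely many different subspaces*
$$\operatorname{Rel}(\chi)=\Big\{(a_w)\in\mathbb Q^W:\ \sum_{w\in W}a_w\chi(w)=0\Big\}$$
*occur.*

*Proof.* Let $e$ be the product of the primes at most $|W|$. Define the *type* of $\chi$ to be the set of pairs $(v,w)\in W^2$ for which $\chi(v)/\chi(w)$ is an $e$-th root of unity, together with the values of these ratios. There are finitely many types.

Every element of $\operatorname{Rel}(\chi)$ is a sum of relations with no proper vanishing subsum. By Mann's theorem, the type records all the ratios in such a relation. So the relation holds for every character of the same type. Thus the type determines $\operatorname{Rel}(\chi)$. ∎

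**Proposition 5.3.** *Let $K\le\Gamma$ have finite index. All but finitely many $k$ are good simultaneously for all finite-index subgroups $H$ with $[K,K]\le H\le K$.*

*Proof.* Replacing $(N,L)$ by $(N^K,L^K)$, we may assume $K=\Gamma$. Put $A=\Gamma/[\Gamma,\Gamma]$, and fix a finite presentation of $E$. Let $D$, $D_\mu$ and $D_\lambda$ be the matrices over $\mathbb Z[A]$ whose rows are the Fox derivatives of the relators, of the $\mu_i$ and of the $\lambda_i$, respectively. The elements $\mu_i$ and $\lambda_i$ are trivial in $A$. Hence $\pi_1N_k$ and $\Gamma$ have Fox matrices
$$D_k=\begin{pmatrix}D\\ D_\mu+kD_\lambda\end{pmatrix}\qquad\text{and}\qquad D_\infty=\begin{pmatrix}D\\ D_\mu\\ D_\lambda\end{pmatrix}.$$

For a character $\chi$ of $A$, the kernels of $\chi(D_k)$ and $\chi(D_\infty)$ are the spaces of $\mathbb C_\chi$-valued cocycles of these two groups. The spaces of coboundaries have equal dimensions. So Shapiro's lemma gives
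$$b_1(N_k^H)-b_1(H)=\sum_{\chi:\Gamma/H\to\mathbb C^*}\varepsilon_k(\chi),\tag{5}$$
where
$$\varepsilon_k(\chi)=\operatorname{rank}\chi(D_\infty)-\operatorname{rank}\chi(D_k)\ge0.$$

All minors of $D_\infty$ and of all the $D_k$ are supported in one finite set $W\subset A$, *independent of $k$*. Whether such a minor vanishes at $\chi$ depends only on $\operatorname{Rel}(\chi)$. Therefore two characters with the same $\operatorname{Rel}$ have the same $\varepsilon_k$ for every $k$.

By Lemma 5.2, we can choose finite-order characters $\chi_1,\dots,\chi_s$ that realize every subspace $\operatorname{Rel}(\chi)$. Let $H_0\le\Gamma$ be the intersection of their kernels. By Lemma 5.1, all but finitely many $k$ are good for $H_0$. For such $k$, equation (5) gives $\varepsilon_k(\chi_j)=0$ for all $j$. Hence $\varepsilon_k(\chi)=0$ for every finite-order $\chi$, and (5) shows that $k$ is good for every $H$ in the statement. ∎

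The surgered manifold could have abelian covers that do not come from $\Gamma$. Using a boundary link rules this out.

**Corollary 5.4.** *Let $L$ be a $K_d(\pi_1N)$-boundary link. Suppose that $K=K_d(\Gamma)$ is stable and $b_1(K)=b_1(\Gamma)=n$. Then, for every sufficiently large multiple $k$ of $d!$, all $d$-abelian covers of $N_k$ have $b_1=n$.*

*Proof.* Put $\tilde K=K_d(\pi_1N_k)$. By Lemma 2.2(b), $\tilde K=q_k^{-1}K$. By Lemma 2.2(c), the map $\tilde K\to K$ is an isomorphism on abelianizations. So $\ker q_k\le[\tilde K,\tilde K]$.

Let $M'$ be an abelian cover of a cover $M_1\to N_k$ of degree at most $d$. Then $\pi_1M_1\supseteq\tilde K$, and so $\pi_1M'\supseteq[\tilde K,\tilde K]$. It follows that $\pi_1M'\cap\tilde K=q_k^{-1}H$ for a finite-index subgroup $H$ with $[K,K]\le H\le K$. For $k$ outside the finite set of Proposition 5.3,
$$n=b_1(\Gamma)\le b_1(N_k)\le b_1(M')\le b_1(N_k^H)=b_1(H)=n .\qquad∎$$

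## 6. Proofs of Theorems 1, 2 and 3

### Proof of Theorem 1

For $n=0,1,2,3$ take, respectively, $S^3$, $S^1\times S^2$, the circle bundle over the torus with Euler number 1, and $T^3$. The last two are the models used in [CM]. These manifolds have $H_1=\mathbb Z^n$ and nilpotent fundamental group. By (G1), all their covers have $b_1=n$. Lemma 3.1 then gives all three parts of the theorem.

Now let $n\ge4$. We perform two surgeries.

**Step 1.** Let $F$ be free of rank $n$, and put
$$R_F=K_d(F)\cap\gamma_{c+1}F,\qquad G=F/R_F .$$
The subgroup $\gamma_{c+1}G$ embeds in $F/K_d(F)$, so it is finite. By (G1), every finite-index subgroup of $G$ has $b_1=n$. By (G2), $R_F$ is normally generated by finitely many elements $r_i$, and these lie in $[F,F]$.

Take the algebraically split link of Proposition 4.1 for these $r_i$. Put $N=B_{d!}$, $\pi=\pi_1N$ and $K=K_d(\pi)$. Let $R$ be the kernel of the epimorphism $\pi\to G$ from the proof of Theorem 4.

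The components of the link lie in $R_F$. So Lemma 2.2(a) and (b) show that $\gamma_{c+1}\pi$ and $K$ are the preimages of $\gamma_{c+1}G$ and $K_d(G)$. Hence
$$H_1(N;\mathbb Z)=\mathbb Z^n,\qquad R=K\cap\gamma_{c+1}\pi .$$
The proof of Theorem 4 also shows that
$$\text{every finite-index subgroup of $\pi$ containing $R$ has } b_1=n.\tag{6}$$

**Step 2.** Choose generators $g_1,\dots,g_t$ of $K$. Choose $a_1,\dots,a_s\in R$ that generate the image of $R$ in the finitely generated abelian group $H_1(K;\mathbb Z)$. By Lemma 2.1 there is an $R$-boundary link $L\subset N$ whose components represent the elements
$$[\,a_i,\ g_ja_ig_j^{-1}\,]\in[R,R],\qquad 1\le i\le s,\quad 1\le j\le t .$$
Since $R\le K$, it is also a $K$-boundary link. Let $\bar R$ and $\bar K$ be the images of $R$ and $K$ in $\Gamma=\Gamma_L$. By (G3), $\bar K=K_d(\Gamma)$. Lemma 2.2(c), applied to both $k$ and $0$, together with (6) gives
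$$b_1(N_k^H)=b_1(H)=b_1(N^H)=n\quad\text{for all $k$ and all finite-index }H\supseteq\bar R.\tag{7}$$

By Lemma 2.2(a), $H_1(N_k;\mathbb Z)=\mathbb Z^n$. The same lemma shows that every regular cover of $N_k$ with deck group nilpotent of class at most $c$ has the form $N_k^H$, with $H\supseteq\gamma_{c+1}\Gamma\supseteq\bar R$. So (7) proves part 1 for every $N_k$.

For part 2 we check the hypotheses of Corollary 5.4. By (7), $b_1(\bar K)=b_1(\Gamma)=n$. It remains to show that $\bar K$ is stable. Let $\chi$ be a nontrivial finite-order character of $\bar K$.

If $\chi$ is trivial on $\bar R$, then $b_1(\ker\chi)=n=b_1(\bar K)$ by (7). So $H^1(\bar K;\mathbb C_\chi)=0$ by (1).

Otherwise $\chi(a_i)\ne1$ for some $i$. Consider any affine action of $\bar K$ on $\mathbb C$ with linear part $\chi$, and let $p$ be the unique fixed point of $a_i$. The element $g_ja_ig_j^{-1}$ commutes with $a_i$ in $\Gamma$, so it fixes $p$. Its only fixed point is $g_jp$. Hence $g_jp=p$ for every $j$, and $p$ is a global fixed point. Again $H^1(\bar K;\mathbb C_\chi)=0$.

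Corollary 5.4 now gives part 2 for $N_k$ when $k$ is a large multiple of $d!$. Lemma 3.1 completes the proof. ∎

### Proof of Theorem 2

Put $n=b_1(N)$, $\pi=\pi_1N$ and $K=K_d(\pi)$.

**Step 1.** Let $R=K\cap\gamma_{c+1}\pi$. The group $\pi/R$ has the finite normal subgroup $\gamma_{c+1}\pi/R$, with nilpotent quotient. So $b_1(K/R)=n$ by (G1).

By (G2) and Lemma 2.1, there is a $\pi$-boundary link $L$ whose components normally generate $R$. Thus $\Gamma_L=\pi/R$ and $K_d(\Gamma_L)=K/R$. By Lemma 5.1, choose a multiple $k$ of $d!$ that is good for $K/R$.

Put $N'=N_k$, $\pi'=\pi_1N'$ and $K'=K_d(\pi')$. By Lemma 2.2(a), $N'$ has the same $c$-step nilpotent type as $N$. By Lemma 2.2(b), $K'$ is the preimage of $K/R$, so $b_1(K')=n$.

**Step 2.** Let $R'=[K',K']\cap\gamma_{c+1}\pi'$. The group $K'/R'$ embeds in $H_1(K';\mathbb Z)\times\pi'/\gamma_{c+1}\pi'$, so it is nilpotent. Therefore $\pi'/R'$ is virtually nilpotent. By (G2) and Lemma 2.1, there is a $K'$-boundary link $L'\subset N'$ whose components normally generate $R'$.

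Now $\Gamma_{L'}=\pi'/R'$ and $K_d(\Gamma_{L'})=K'/R'$. Both groups have $b_1=n$, because $R'\le[K',K']$. The second is stable by (G1). By Corollary 5.4, all $d$-abelian covers of $N'_{k'}$ have $b_1=n$ when $k'$ is a large multiple of $d!$. By Lemma 2.2(a), $N'_{k'}$ has the same $c$-step nilpotent type as $N'$, and hence as $N$. Lemma 3.1 completes the proof. ∎

### Proof of Theorem 3

The $j$-fold cyclic cover of a mapping torus in the circle direction has $b_1=1+\dim\ker(\Phi^j-I)$. So the eigenvalue condition is necessary.

Assume the condition holds. Let $\Sigma$ be the closed surface of genus $g$, and let $N$ be the mapping torus of any mapping class inducing $\Phi$. Our surgery on a curve lying in a fiber, framed by that fiber, composes the monodromy with the $\pm k$-th power of the Dehn twist about the curve. If the curve separates, the action on homology is unchanged.

**Step 1: a bundle with stable fundamental group.** View $\Sigma$ as a regular $4g$-gon with opposite sides identified. The segments joining midpoints of opposite sides give $2g$ simple loops through the centre. They generate $\pi_1\Sigma$, and any two cross exactly once. The commutator of any two is therefore represented by the boundary of an embedded one-holed torus.

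Place these tori in distinct fibers. Their boundaries form a $\pi_1N$-boundary link $L$ with
$$\Gamma_L=\mathbb Z^{2g}\rtimes_\Phi\langle t\rangle .$$

We claim that this group is stable. Let $\chi\neq1$ have finite order, and consider the affine action defined by a cocycle $u$. If $\chi$ is nontrivial on $\mathbb Z^{2g}$, then this abelian subgroup has a unique common fixed point. Since the subgroup is normal, that point is fixed by $\Gamma_L$. Otherwise $\zeta=\chi(t)$ is a root of unity different from 1, and $u$ restricts to a homomorphism on $\mathbb Z^{2g}$ satisfying $u\circ\Phi=\zeta u$. By the eigenvalue condition this restriction is zero, so the fixed point of $t$ is a global fixed point. This proves the claim.

By Corollary 5.4 with $d=1$, some $N'=N_k$ has stable fundamental group. It is the mapping torus of a mapping class $\varphi$ inducing $\Phi$.

**Step 2: pseudo-Anosov monodromy.** The class $\varphi$ is not the identity, because $\pi_1(\Sigma\times S^1)$ is not stable. It is not a hyperelliptic involution, because $\Phi\ne-I$. Hence $\varphi$ acts nontrivially on the space $\mathcal{PML}$ of projective measured laminations.

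We use two standard facts from Thurston's theory (see [FLP]). The attracting laminations of pseudo-Anosov maps are dense in $\mathcal{PML}$. Each of them has zero intersection number only with its own multiples.

Choose a pseudo-Anosov map $\psi$ whose attracting lamination $[\mathcal F]$ is not fixed by $\varphi$. Let $\delta_0$ be an essential separating curve, and put $\delta_j=\psi^j\delta_0$. We claim that $\delta_j$ and $\varphi\delta_j$ fill $\Sigma$ for large $j$. If not, essential curves disjoint from both would accumulate in $\mathcal{PML}$ on a lamination having zero intersection with both $\mathcal F$ and $\varphi\mathcal F$. That would force $[\mathcal F]=\varphi[\mathcal F]$, a contradiction. Fix such a curve $\delta=\delta_j$.

Fathi [Fa] proved that if the $\varphi$-orbit of a curve $\delta$ fills $\Sigma$, then $T_\delta^k\varphi$ is pseudo-Anosov for all but finitely many $k$. Regard $\delta$ as a knot in a fiber of $N'$. It bounds a subsurface of the fiber, so it is a $\pi_1N'$-boundary link. The group $\Gamma_\delta$ is a quotient of $\pi_1N'$, so it is stable by (G4).

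By Corollary 5.4 with $d=1$, no abelian cover of $N'_k$ increases $b_1$ when $k$ is large. For large $k$, the monodromy of $N'_k$ is also pseudo-Anosov, and it induces $\Phi$. This proves the equivalence. These mapping tori are hyperbolic by Thurston's theorem.

Finally, given $n\ge1$, choose $g\ge\max(2,n-1)$. Let $\Phi$ be the block sum of $n-1$ copies of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $g-n+1$ copies of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. This matrix satisfies the eigenvalue condition, and the resulting bundle has $b_1=n$. ∎
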